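\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\tT}{\mathcal T}
\newcommand{\tTz}{\mathcal T_0}
\newcommand{\tGz}{\mathcal G_0}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ghost}{\mathrm{ghost}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Supertropical matrix algebra via the generic matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Izhakian and Rowen on
supertropical matrices, by applying a valuation to the classical
identities of a generic matrix. For an $n\times n$ matrix $A$ over a
supertropical domain, these results are:
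\begin{itemize}
\item $|AC|=|A|\,|C|+\ghost$ for any $n\times n$ matrix $C$.
\item $E=A\adj(A)$ satisfies $E^2=|A|E$ and $|E|=|A|^n$, and
$|\adj(A)|=|A|^{n-1}$.
\item The characteristic polynomial and its tangible version both take
ghost values at $A$.
\item Singularity of $A$ is equivalent to tropical dependence of its
rows, and also of its columns.
\item When the ghost map is injective on tangibles, the tangible roots of
the characteristic polynomial are the supertropical eigenvalues.
\end{itemize}
No matching theory is used. In particular, Hall's marriage theorem is
replaced by one differentiation of the classical adjugate identity.
\end{abstract}

\maketitle

\section{Introduction}

Izhakian and Rowen \cite{IR} showed that much of classical matrix theory
survives over the max-plus algebra once ties are recorded by ghost
elements. Their proofs work in the digraph of the matrix, with a separate
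combinatorial argument for each theorem. Our aim is to obtain these
theorems from ordinary linear algebra, through a single elementary lemma.

We first recall the setting. A \textbf{supertropical semiring} is a
commutative semiring $R$ in which $a\mapsto a^\nu=a+a$ is an idempotent
homomorphism onto an ideal $\tGz$ of \textbf{ghosts}, totally ordered with
least element $0$, such that
\[
a+b=a\quad\text{if } a^\nu>b^\nu,\qquad\qquad
a+b=a^\nu\quad\text{if } a^\nu=b^\nu .
\]
We write $a\le_\nu b$, $a<_\nu b$ and $a\cong_\nu b$ for the corresponding
relations between $a^\nu$ and $b^\nu$; in the first case $b$
\textbf{dominates} $a$. The elements of $\tT=R\setminus\tGz$ are
\textbf{tangible}, and $\tTz=\tT\cup\{0\}$. The notation $a=b+\ghost$ means
$a\in b+\tGz$, and is applied entrywise to vectors and matrices. One calls
$R$ a \textbf{supertropical domain} if $\tT$ is a multiplicative monoid and
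every nonzero ghost is $a^\nu$ for some $a\in\tT$. Except in
\S\ref{sec:det}, $R$ is an arbitrary supertropical domain. Examples are
written in logarithmic notation, over the extended tropical semiring of the
reals.

\begin{rem}\label{basic}
We use three facts freely.
\begin{enumerate}
\item A finite sum equals its strictly dominant summand if it has one, and
otherwise is the ghost of the largest $\nu$-value occurring. Thus it is
tangible iff some tangible summand strictly dominates all the others.
\item A product is tangible iff all its factors are. There are no zero
divisors, since each nonzero element has the $\nu$-value of a tangible one.
\item If $a<_\nu b$ and $c\ne0$, then $ac<_\nu bc$; hence nonzero factors
cancel from $\nu$-inequalities. Indeed, we may take $a,b,c\in\tTz$, and
then $ac+bc=bc$ is tangible.
\end{enumerate}
\end{rem}

The main results of \cite{IR} form a list of five, and we prove each of
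them: the product rule (Theorem~\ref{prod}), the adjoint identities
(Theorem~\ref{adjoint}), the Hamilton-Cayley theorem (Theorem~\ref{HC}),
the existence of eigenvectors (Theorem~\ref{eigen}), and, at the center of
the theory, the equivalence of singularity and tropical dependence
(Theorem~\ref{main}). The last of these can be read directly after
\S\ref{sec:gen}. Nothing from the tropical literature is assumed. From
classical algebra we need only the adjugate identity, the Hamilton-Cayley
theorem, and the existence of a null vector for a singular matrix over a
field.

The dependence criterion goes back to Richter-Gebert, Sturmfels and
Theobald \cite{RGST} for real matrices, and to Izhakian \cite{I} for the
extended tropical semiring. In \cite{IR} its harder half is an induction
with two main cases, together with a Frobenius-K\"onig theorem for zero
determinant. Other proofs use an elimination theory for balances
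\cite{AGG14}, or construct a singular lift to Puiseux series
\cite{RGST,BS}. Here that half is a short direct argument which needs no
singular lift. We keep two ideas of \cite{IR}: the use of cofactors as
coefficients, and the cycle argument for the easier half.

The transfer principle of Akian, Gaubert and Guterman \cite{AGG09}, which
builds on \cite{RS}, also starts from classical identities. It was applied
in \cite{IR2} to the product rule and the Hamilton-Cayley theorem. However,
it only determines an expression up to added ghosts, whereas the adjoint
identities require those ghosts to be bounded; compare the discussion in
\cite{AGN}. Such bounds have come from Hall's theorem \cite{IR,IR2}, or
from normalizing the matrix and studying its paths and Kleene star
\cite{Niv,AGN}. Likewise, the tangible Hamilton-Cayley theorem asks for a
tie between different powers of the matrix. This is obtained by rearranging
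paths and cycles in \cite{IR}, and recently, in a version for all
additively idempotent semirings, from Straubing's combinatorial proof in
\cite{FM}.

Our tools are standard. Lemma~\ref{gauss} is Gauss's lemma for a monomial
valuation, and the use of a generic matrix with prescribed zeros in place
of matchings is familiar from Edmonds \cite{Ed}. Olsder and Roos \cite{OR}
already derived max-plus forms of Cramer's rule and the Hamilton-Cayley
theorem from leading exponents of the classical ones, and generic lifts
appear in \cite{RGST,ABG}. Our contribution is to derive the supertropical
statements in this way, ghost and zero entries included. The step that we
have not seen elsewhere is the differentiation in Lemma~\ref{key}.

\section{The generic matrix and its valuation}\label{sec:gen}

Fix $A=(a_{i,j})\in M_n(R)$. Its \textbf{tropical determinant} is
\[
|A|=\sum_{\sigma\in S_n}a_\sigma,\qquad\text{where }\
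a_\sigma=a_{1,\sigma(1)}\cdots a_{n,\sigma(n)},
\]
and $\sigma$ \textbf{attains} $|A|$ if $a_\sigma\cong_\nu|A|$. The matrix
is \textbf{singular} if $|A|\in\tGz$, and \textbf{nonsingular} otherwise.
The $(i,j)$-entry of the \textbf{adjoint} $\adj(A)$ is the tropical
determinant of $A$ with row $j$ and column $i$ removed. (An empty
determinant is $1$.)

\begin{defn}
The \textbf{generic matrix} of $A$ is $X=(x_{i,j})$, where $x_{i,j}=0$ if
$a_{i,j}=0$, and the other $x_{i,j}$ are independent indeterminates. Let
$P$ be the polynomial ring over $\mathbb Z$ in these indeterminates.
Substituting $a_{i,j}$ for $x_{i,j}$ in a monomial $m$ gives a nonzero
element $m(A)$ of $R$. The \textbf{weight} of $p\in P$ is
\[
w(p)=\max\{m(A)^\nu : m \text{ occurs in } p\}\in\tGz,\qquad w(0)=0 .
\]
\end{defn}

Clearly $w(p)=0$ only for $p=0$, and $w(p\pm q)\le\max\{w(p),w(q)\}$.

\begin{lem}\label{gauss}
\leavevmode
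\begin{enumerate}
\item $w(pq)=w(p)w(q)$ for all $p,q\in P$.
\item If $p_1+\dots+p_r=0$ in $P$, and $c_i\in R$ are any elements with
$c_i^\nu=w(p_i)$, then $c_1+\dots+c_r\in\tGz$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Assume $p,q\ne0$, and let $p_0,q_0$ be the sums of their terms of
largest weight. Then $p_0q_0\neq0$, and all its monomials have weight
$w(p)w(q)$. Those of $pq-p_0q_0$ have smaller weight, by
Remark~\ref{basic}(iii).

(ii) Each monomial of $p_i$ also occurs in some $p_j$ with $j\ne i$. So no
nonzero $c_i$ strictly dominates all the others.
\end{proof}

Throughout, $d=\det X$ and $Y=(y_{i,j})$ is the classical adjugate of $X$,
so that
\begin{equation}\label{cramer}
XY=YX=dI .
\end{equation}

\begin{rem}\label{nocancel}
No terms cancel in a minor of $X$ or in a sum of distinct minors, since
their monomials are distinct. None cancel in an entry of $X^k$, since all
signs are positive. So the weight of each of these polynomials is the
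$\nu$-value of the corresponding expression in $A$. In particular,
$w(d)=|A|^\nu$ and $w(y_{i,j})=\adj(A)_{i,j}^\nu$.
\end{rem}

\section{The determinant of a product}\label{sec:det}

Here the classical expansion suffices, and $R$ may be any supertropical
semiring.

\begin{thm}[{\cite[Theorem 3.5]{IR}}]\label{prod}
$|AC|=|A|\,|C|+\ghost$ for all $A,C\in M_n(R)$. In particular,
$|AC|=|A|\,|C|$ if $|AC|$ is tangible.
\end{thm}

\begin{proof}
Letting $\varphi$ run over all maps from $\{1,\dots,n\}$ to itself, we have
\[
|AC|=\sum_\varphi\Big(\prod_i a_{i,\varphi(i)}\Big)
\sum_{\sigma\in S_n}\prod_i c_{\varphi(i),\sigma(i)} .
\]
The bijections contribute $|A|\,|C|$. If $\varphi(i)=\varphi(j)$ with
$i\ne j$, then $\sigma$ and $\sigma\circ(i\,j)$ give equal terms, so the
inner sum is ghost.
\end{proof}

\section{The adjoint and quasi-identities}

In this section we write
\[
\delta=|A|,\qquad B=(b_{i,j})=\adj(A),\qquad E=(e_{i,j})=AB .
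\]
Expansion along row $i$ gives $e_{i,i}=\delta$. For $i\ne j$ the entry
$e_{i,j}$ is ghost, by Lemma~\ref{gauss} applied to
$\sum_s x_{i,s}y_{s,j}=0$.

Say that $c$ \textbf{absorbs} $a$ if $c+a=c$; that is, either $a<_\nu c$,
or $a\cong_\nu c$ and $c$ is ghost. In this case $c$ also absorbs
everything dominated by $a$, and $ct$ absorbs $at$ for every $t$.

\begin{lem}\label{key}
\leavevmode
\begin{enumerate}
\item $e_{i,j}e_{j,k}\le_\nu\delta\, e_{i,k}$ for all $i,j,k$.
\item $\delta^2$ absorbs $e_{i,j}e_{j,i}$ whenever $i\ne j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be the derivation $x_{j,t}\,\partial/\partial x_{j,t}$ of $P$, with
$D=0$ if $x_{j,t}=0$. It multiplies each monomial by an integer, so
$w(Dp)\le w(p)$. Applying $D$ to $XY=dI$ and multiplying on the left by $Y$
gives $Y(DX)Y+d\,DY=(Dd)Y$. The $(s,k)$-entry of this identity is
\begin{equation}\label{der}
y_{s,j}\,x_{j,t}\,y_{t,k}=y_{s,k}\,Dd-d\,Dy_{s,k}.
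\end{equation}
Since (i) is trivial for $i=j$, assume $i\neq j$. Then $Dx_{i,s}=0$, so
\begin{equation}\label{der2}
(x_{i,s}y_{s,j})(x_{j,t}y_{t,k})=g\,Dd-d\,Dg,\qquad
\text{where } g=x_{i,s}y_{s,k}.
\end{equation}
Taking weights gives
$(a_{i,s}b_{s,j})(a_{j,t}b_{t,k})\le_\nu\delta\,a_{i,s}b_{s,k}$. Summing
over $s$ and $t$ proves (i).

Now let $k=i$. Then $g$ is a sum of some of the terms of $d$, so the right
side of \eqref{der2} is an integer combination of expressions
$m\,Dm'-m'\,Dm$, for monomials $m,m'$ of $d$. Such an expression is an
integer multiple of $mm'$, and vanishes when $m=m'$. Hence
$(a_{i,s}b_{s,j})(a_{j,t}b_{t,i})$ is dominated by $a_\sigma a_\tau$ for
some $\sigma\ne\tau$. But $a_\sigma a_\tau$ occurs twice in the expansion
of $\delta^2$, which therefore absorbs it. Summing over $s$ and $t$ proves
(ii).
\end{proof}

\begin{thm}[{\cite[Theorems 4.9 and 4.12]{IR}}]\label{adjoint}
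For every $A\in M_n(R)$:
\begin{enumerate}
\item $(A\adj(A))^2=|A|\,A\adj(A)$;
\item $|A\adj(A)|=|A|^n$;
\item $|\adj(A)|=|A|^{n-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) In $\sum_j e_{i,j}e_{j,k}$, the summand with $j=i$ is $\delta e_{i,k}$,
and it absorbs the others. For $k\ne i$ this holds by Lemma~\ref{key}(i),
since $e_{i,k}$ is ghost. For $k=i$ it is Lemma~\ref{key}(ii).

(ii) The identity permutation contributes $\delta^n$ to $|E|$. By
Lemma~\ref{key}(i), the product of the entries of $E$ along a cycle
$(i\,j\,\cdots)$ of length $r\ge2$ is dominated by
$\delta^{r-2}e_{i,j}e_{j,i}$, and hence by $\delta^r$. So every other term
of $|E|$ is dominated by some $\delta^{n-2}e_{i,j}e_{j,i}$ with $i\ne j$,
which $\delta^n$ absorbs by Lemma~\ref{key}(ii).

(iii) We may assume $n\ge2$. The term $\prod_i b_{\sigma(i),i}$ of $|B|$
has the summand $\prod_i\prod_{k\ne i}a_{k,\sigma(k)}=a_\sigma^{n-1}$. Also
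$\sum_\sigma a_\sigma^{n-1}=\delta^{n-1}$, since taking powers preserves
both ties and strict domination. Thus $|B|=\delta^{n-1}+c$ for some
$c\in R$. By (ii) and Theorem~\ref{prod},
\[
\delta^n=\delta^n+\delta c+\ghost .
\]
If $\delta\ne0$, this forces $c\le_\nu\delta^{n-1}$, strictly so when
$\delta$ is tangible. Hence $\delta^{n-1}$ absorbs $c$, as required.

If $\delta=0$, then $d=0$, and \eqref{der} says that
$y_{s,j}x_{j,t}y_{t,k}=0$ for all indices. Were $|B|\ne0$, every row and
column of $Y$ would be nonzero. This would give $X=0$, and so $Y=0$, which
is absurd.
\end{proof}

A \textbf{quasi-identity} is a nonsingular, multiplicatively idempotent
matrix whose diagonal entries are $1$ and whose other entries are ghost.
When $|A|$ is invertible, put $A^\nabla=|A|^{-1}\adj(A)$.

\begin{cor}[{\cite[Theorem 4.13]{IR}}]\label{quasi}
If $|A|$ is invertible, then $AA^\nabla$ and $A^\nabla A$ are
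quasi-identities of determinant $1$.
\end{cor}

\begin{proof}
For $AA^\nabla=\delta^{-1}E$, use Theorem~\ref{adjoint}(i),(ii). For
$A^\nabla A$, transpose.
\end{proof}

\section{The Hamilton-Cayley theorem}

The \textbf{characteristic polynomial} of $A$ is
$f_A=|\lambda I+A|=\sum_{k=0}^n\alpha_k\lambda^{n-k}$, where $\alpha_k$ is
the sum of the principal $k\times k$ tropical minors. Replacing each
$\alpha_k$ by an element of $\tTz$ with the same $\nu$-value gives a
\textbf{tangible characteristic polynomial} $\hat f_A$.

\begin{thm}[{\cite[Theorem 5.2]{IR}}]\label{HC}
If $\gamma_k\cong_\nu\alpha_k$ for all $k$, then
$\sum_k\gamma_kA^{n-k}\in M_n(\tGz)$. In particular, $f_A(A)$ and
$\hat f_A(A)$ are ghost.
\end{thm}

\begin{proof}
Let $q_k$ be the sum of the principal $k\times k$ minors of $X$. The
classical theorem says that $\sum_k(-1)^kq_k\,(X^{n-k})_{i,j}=0$ for all
$i,j$. By Lemma~\ref{gauss}(i) and Remark~\ref{nocancel}, the $k$-th
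summand has weight $\big(\gamma_k(A^{n-k})_{i,j}\big)^\nu$. Now apply
Lemma~\ref{gauss}(ii).
\end{proof}

\section{Singularity and tropical dependence}

The rows of $A$ are \textbf{tropically dependent} if $uA$ is ghost for some
nonzero row vector $u\in\tTz^{(n)}$, and likewise for columns. Given a row
vector $p\in P^{(n)}$, choose $\hat p\in\tTz^{(n)}$ with
$\hat p_i^{\,\nu}=w(p_i)$. Then $\hat p\ne0$ whenever $p\ne0$, and
Lemma~\ref{gauss} gives
\begin{equation}\label{descend}
(pX)_j=0\quad\Longrightarrow\quad(\hat pA)_j\in\tGz .
\end{equation}

\begin{thm}[{\cite[Theorem 6.5 and Corollary 6.6]{IR}}]\label{main}
For $A\in M_n(R)$, the following are equivalent: $A$ is singular; the rows
of $A$ are tropically dependent; the columns of $A$ are tropically
dependent.
\end{thm}

\begin{proof}
Transposition preserves $|A|$, so we need only consider rows.

Suppose the rows are independent. By \eqref{descend}, $X$ has no nonzero
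left null vector over $P$, hence none over its field of fractions, and so
$d\ne0$. Fix $j$, and let $p$ be row $j$ of $Y$. By \eqref{cramer}, $pX$ is
$d$ in position $j$ and $0$ elsewhere. Thus $\hat p\neq0$, and $\hat pA$ is
ghost outside position $j$. Independence now forces
$\sum_i\hat p_ia_{i,j}$ to be tangible, so it has a tangible, strictly
dominant summand, say for $i=i_j$. But the $\nu$-value of
$\hat p_ia_{i,j}$ is the largest $a_\sigma^\nu$ with $\sigma(i)=j$.
Therefore $a_{i_j,j}$ is tangible, and every $\sigma$ attaining $|A|$ has
$\sigma(i_j)=j$. As this holds for each $j$, only one permutation attains
$|A|$, and its entries are tangible. So $A$ is nonsingular.

Conversely, suppose $A$ is nonsingular. After reordering the rows, the
diagonal is tangible and only the identity attains $|A|$. Assume $uA$ is
ghost, with $0\ne u\in\tTz^{(n)}$. If $u_j\ne0$, then $u_ja_{j,j}$ is
tangible, so there is an index $\varphi(j)\ne j$ with
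\[
u_ja_{j,j}\le_\nu u_{\varphi(j)}a_{\varphi(j),j}.
\]
In particular $u_{\varphi(j)}\ne0$. Thus $\varphi$ maps the support of $u$
to itself, and so permutes some nonempty subset $J$ of it. Multiplying over
$J$ and cancelling $\prod_{j\in J}u_j$ gives
$\prod_{j\in J}a_{j,j}\le_\nu\prod_{j\in J}a_{\varphi(j),j}$. Hence the
permutation equal to $\varphi^{-1}$ on $J$ and the identity elsewhere also
attains $|A|$, a contradiction.
\end{proof}

\begin{rem}
As in \cite{IR}, the dependence is explicit. If $|A|$ is a nonzero ghost,
choose a column $j$ in which the attaining permutations disagree or use a
ghost entry. The proof shows that row $j$ of $\adj(A)$, made tangible, is a
dependence.

If $|A|=0$, take a largest square submatrix with nonzero tropical
determinant (possibly empty), and adjoin one more row. The signed maximal
minors of the corresponding submatrix of $X$, padded with zeros, form a
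vector $p\ne0$. We have $pX=0$, because all larger minors of $X$ vanish. So
$\hat p$ is a dependence.
\end{rem}

\begin{example}
The choice of $j$ matters. For
\[
A=\begin{pmatrix}0&-\infty&-\infty\\-\infty&0&0\\-\infty&0&0\end{pmatrix},
\]
the two attaining permutations agree in column $1$, and the resulting
vector $(0,-\infty,-\infty)$ is not a dependence. They disagree in
column $2$, which gives $u=(-\infty,0,0)$ and $uA=(-\infty,0^\nu,0^\nu)$.
\end{example}

\section{Eigenvectors}

An element $\beta$ is a \textbf{root} of $f_A$ if $f_A(\beta)\in\tGz$. We
call $\beta\in\tTz$ a \textbf{supertropical eigenvalue}, with
\textbf{supertropical eigenvector} $v$, if $0\ne v\in\tTz^{(n)}$ and
$Av=\beta v+\ghost$. The remaining results follow from Theorem~\ref{main}
and Corollary~\ref{quasi}, by the same deductions as in \cite{IR}.

\begin{thm}[{\cite[Proposition 7.8 and Theorem 7.10]{IR}}]\label{eigen}
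Suppose $\nu$ is injective on $\tT$. Then $\beta\in\tTz$ is a supertropical
eigenvalue of $A$ iff it is a root of $f_A$. In particular, every tangible
root of $\hat f_A$ is a supertropical eigenvalue.
\end{thm}

\begin{proof}
Since $f_A(\beta)=|A+\beta I|$, Theorem~\ref{main} shows that $\beta$ is a
root iff $Av+\beta v$ is ghost for some nonzero $v\in\tTz^{(n)}$. For
$s\in R$ and $t\in\tTz$, the sum $s+t$ is ghost iff $s=t$ or $s$ is a ghost
dominating $t$; here we use injectivity. This says exactly that
$s=t+\ghost$, and we apply it in each coordinate. The last assertion holds
because $f_A(\beta)=\hat f_A(\beta)+\ghost$.
\end{proof}

\begin{rem}
Theorem 7.10 of \cite{IR} also calls the dominant root an eigenvalue with a
tangible eigenvector. This must be read in the supertropical sense, which
is what is proved there and here. Exact equality can fail: for
$A=\left(\begin{smallmatrix}0&0\\0&0\end{smallmatrix}\right)$, an equation
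$Av=\beta v$ with $\beta$ and $v$ tangible would force $v_1=v_2$, making
$Av$ a nonzero ghost.
\end{rem}

\begin{cor}[{\cite[Corollary 7.14]{IR}}]
Let the columns of $U\in M_n(R)$ be supertropical eigenvectors of $A$ for
$\beta_1,\dots,\beta_n$, and let
$\Lambda=\operatorname{diag}(\beta_1,\dots,\beta_n)$. If $|U|$ is
invertible, then $U^\nabla AU=\Lambda+\ghost$.
\end{cor}

\begin{proof}
Multiply $AU=U\Lambda+\ghost$ on the left by $U^\nabla$, and use
$U^\nabla U=I+\ghost$.
\end{proof}

\end{document}
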